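# Large Solutions to One Dimensional Potential Flow: Oleinik Estimates and Absence of Vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potential flow has the same smooth solutions as the isentropic Euler equations, but conserves speed instead of momentum. We solve its one dimensional Cauchy problem in the large for every adiabatic exponent $1<\gamma<3$. Every bounded measurable datum satisfying a local no-vacuum condition yields a global entropy solution, with no restriction on its oscillation or total variation. At positive times the solution satisfies a pointwise Oleinik inequality with the optimal constant, and so has locally bounded variation. Its density decays at most like $1/t$. Periodic solutions stay uniformly away from vacuum and approach their mean at the rate $1/t$. For one-sided Lipschitz data of any size, the solution is unique among one-sided Lipschitz solutions and depends continuously on the datum.

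## 1 Introduction

The isentropic motion of a gas with density $\rho$, speed $v$ and pressure $p(\rho)$ proportional to $\rho^\gamma$ is commonly described either by the potential flow equations

$$
\partial_t\rho+\partial_x(\rho v)=0,\qquad \partial_t v+\partial_x\left(\tfrac12v^2+P(\rho)\right)=0,\qquad P'(\rho)=\frac{p'(\rho)}{\rho},\tag{1.1}
$$

or by the $p$-system

$$
\partial_t\rho+\partial_x(\rho v)=0,\qquad \partial_t(\rho v)+\partial_x\left(\rho v^2+p(\rho)\right)=0.\tag{1.2}
$$

Their smooth solutions coincide. Colombo and Guerra [9] proved that, for data of small total variation, their entropy solutions differ only at third order. This paper deals with data of arbitrary size, for which the sign of that third order term turns out to be decisive.

Two questions dominate the large data theory: whether the density can vanish in finite time, and whether the total variation can blow up. For (1.2), global BV solutions are known when $\gamma=1$, see [18], and when $\gamma-1$ times the total variation is small, see [19]. For $\gamma>1$, the usual interaction estimates yield no general BV bound [4], and the optimal lower bound on the density in [8] concerns classical solutions. The theorem of Glimm and Lax [14], see also [2], allows infinite variation but requires small oscillation.

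For (1.1) with $1<\gamma<3$, DiPerna [11] constructed global solutions for BV data with values in an invariant region that stays away from vacuum. This restricts the oscillation of the datum in terms of its sound speed. For the compensated compactness approach to (1.1) we refer to [17], and for its uniqueness problem to [12].

We answer both questions for (1.1), for every $\gamma\in\left]1,3\right[$. If the datum is bounded and satisfies a local condition excluding the immediate opening of a vacuum, Theorem 2.1 provides a global entropy solution such that

$$
\rho(t,x)\ge\frac1{C(1+t)},\qquad \partial_xv+\left|\partial_x\sqrt{p'(\rho)}\right|\le\frac{C\rho}{\min\{t,1\}}.\tag{1.3}
$$

The second estimate is the analogue of Oleinik's inequality for convex scalar laws [20]. Among genuinely nonlinear systems, such a pointwise inequality was known only in the Temple class, see [7] and the recent discussion in [15]. For other systems, the available estimates require small data and contain a remainder due to wave interactions [6]. System (1.1) is not of Temple class.

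The proof starts from the observation that the speed jump across a shock of (1.1) defines a *distance* between the two densities. Hence "being connected by shocks only" is an order relation, and monotone profiles stay monotone. A general Lipschitz datum becomes monotone once a large multiple of the mass coordinate is subtracted from its speed. This subtraction produces a source term, which also preserves the order. One can therefore run Glimm's scheme [13] with no rarefaction waves and no interaction estimates. Ordered data of a different kind, producing shocks of one family and rarefactions of the other, were used in [16, 24].

Two problems are not settled here. We prove no large data result for (1.2), and Section 3 explains why the method does not apply to it. Moreover, uniqueness from time zero is proved for one-sided Lipschitz data, not for all bounded data.

The results are stated in Section 2. Section 3 compares the two systems, and Section 4 contains the proofs.

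## 2 Main Result

Fix $\gamma\in\left]1,3\right[$ and set $\vartheta=(\gamma-1)/2\in\left]0,1\right[$. After rescaling the density, $p=\vartheta^2\rho^\gamma/\gamma$. The state $u=(\rho,v)$ varies in $\Omega=\left]0,+\infty\right[\times\mathbb R$. We write

$$
\tau=\frac1\rho,\qquad h=\rho^\vartheta,\qquad c=\sqrt{p'}=\vartheta h,\qquad P=\frac\vartheta2h^2 .
$$

The characteristic speeds are $\lambda_1=v-c$ and $\lambda_2=v+c$. In smooth solutions they transport, respectively, the Riemann invariants $z=v-h$ and $w=v+h$. System (1.1) has the strictly convex entropy $\eta$ with flux $q$ given by

$$
\eta=1+\frac{v^2}2+\Pi(\rho),\qquad q=\frac{v^3}3+\rho v\,\Pi'(\rho),\qquad \Pi(\rho)=\int_1^\rho(\rho-r)\frac{P'(r)}r\,dr .
$$

A *solution* on $[0,T]$ is a distributional solution $u\in \mathbf C^0([0,T];\mathbf L^1_{\rm loc})$ to (1.1) with values in a compact subset of $\Omega$. It is *global* if this holds for every $T$. It is an *entropy solution* if $\partial_t\eta+\partial_xq\le0$.

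Define

$$
d(\rho_1,\rho_2)=\sqrt{\frac{2\,\big(P(\rho_2)-P(\rho_1)\big)(\rho_2-\rho_1)}{\rho_1+\rho_2}} .
$$

For $a,b\ge0$, let $\mathcal D(a,b)$ be the set of functions $u$ on $\mathbb R$, with values in a compact subset of $\Omega$, such that

$$
v(y)-v(x)+d\big(\rho(x),\rho(y)\big)\le\int_x^y(a\rho+b)\,d\xi\qquad\text{for a.e. }x<y.\tag{2.1}
$$

Set $\mathcal D(K)=\mathcal D(K,0)$. By Lemma 4.1, inequality (2.1) implies that $u\in\mathbf{BV}_{\rm loc}$ and

$$
\partial_xv+\sqrt\vartheta\,|\partial_xh|\le a\rho+b\tag{2.2}
$$

in the sense of measures. We always take the right continuous representative, for which (2.1) holds for all $x<y$. Every bounded Lipschitz function with $\inf\rho>0$ belongs to some $\mathcal D(K)$.

An *Oleinik solution* on $[0,T]$ is a solution such that, for some $K$, $u(t)\in\mathcal D(K)$ for all $t\in[0,T]$.

Our only assumption on the datum $u_o\in\mathbf L^\infty(\mathbb R;\Omega)$ is the following.

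**(NV)** There are $\delta,T_o>0$ such that $w_o(x)-z_o(y)\ge\delta$ for a.e. $x,y$ with $0<y-x<\delta T_o$.

This is a uniform version of the condition $w_l>z_r$, which characterizes the Riemann problems solved without vacuum. It holds, for instance, for every bounded uniformly continuous datum with $\inf\rho_o>0$.

**Theorem 2.1.** *Let $u_o\in\mathbf L^\infty(\mathbb R;\Omega)$ satisfy* **(NV)**. *Define*

$$
\bar\tau=\left(\frac2\delta\right)^{1/\vartheta},\qquad K(t)=\frac4{\gamma+1}\,\frac{\bar\tau}{\min\{t,T_o\}} .
$$

*Then (1.1) admits a global entropy solution $u$ with datum $u_o$ such that:*

1. *$1/\rho(t,x)\le\bar\tau+K(T_o)\,(t-T_o)^+$.*
2. *$u(t)\in\mathcal D\big(K(t)\big)$ for all $t>0$. In particular, $u(t)\in\mathbf{BV}_{\rm loc}$.*
3. *On $[0,T]\times\mathbb R$, $|u|$ is bounded by a constant depending only on $\gamma$, $\|u_o\|_{\mathbf L^\infty}$, $\delta$ and $T/T_o$.*

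From any positive time on, this solution is governed by the next result.

**Theorem 2.2.** *Let $K\ge0$ and $u_o\in\mathcal D(K)$. Then:*

1. *There is exactly one global Oleinik solution $t\mapsto S_tu_o$ with datum $u_o$. It is an entropy solution, and its jumps are Lax shocks.*
2. *For all $t\ge0$, $S_tu_o\in\mathcal D(K)$ and $1/\rho(t,x)\le\sup(1/\rho_o)+Kt$.*
3. *If $u_o^n\in\mathcal D(K)$ take values in a fixed compact subset of $\Omega$ and $u_o^n\to u_o$ in $\mathbf L^1_{\rm loc}$, then $S_tu_o^n\to S_tu_o$ in $\mathbf L^1_{\rm loc}$, locally uniformly in $t$.*

For BV data, a compactness argument on $[-\infty,+\infty]$ shows that **(NV)** is equivalent to the assumptions of the following corollary.

**Corollary 2.3.** *Let $u_o\in\mathbf{BV}(\mathbb R;\Omega)$, with $\inf\rho_o>0$ and $w_o(x-)>z_o(x+)$ at every jump. Then (1.1) has a global entropy solution with datum $u_o$ that satisfies (1.3).*

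**Remark 2.4.** In a centered rarefaction, $\partial_xv+|\partial_xh|=4/((\gamma+1)t)$. Hence the constant in $K(t)$ cannot be lowered. The affine flow $\tau=\tau_o+Kt$, $v=Kx/\tau$ gives equality in item 2 of Theorem 2.2. The rate $1/t$ for the density is known to be optimal already for bounded Lipschitz solutions, see [8].

### 2.1 The Periodic Case

For periodic data, the decay estimate of Glimm and Lax holds with no smallness assumption.

**Theorem 2.5.** *Let $u_o$ in Theorem 2.1 have period $L$ and mean $\bar u$. Then $u$ can be chosen $L$-periodic, and there is a constant $C$ such that, for all $t>0$,*

$$
\frac1C\le\rho(t,x)\le C,\qquad \operatorname{TV}\big(u(t);[0,L]\big)+\|u(t)-\bar u\|_{\mathbf L^\infty}\le\frac Ct .
$$

## 3 The Role of the Conserved Variables

Across a shock of (1.1) the speed drops by $d$. Across a shock of (1.2) it drops by $\tilde d=\sqrt{-[p]\,[\tau]}$, where brackets denote jumps. With $y=\frac12\ln(\rho_2/\rho_1)$, Taylor expansions give

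$$
d=|[h]|\left(1-\frac{1-\vartheta^2}6\,y^2+O(y^4)\right),\qquad \tilde d=|[h]|\left(1+\frac{(1+\vartheta)^2}6\,y^2+O(y^4)\right).
$$

The two functions agree up to second order, which is the origin of the estimates in [9]. Their third order terms have opposite signs exactly when $\gamma<3$.

In that range $d$ satisfies the triangle inequality, so two merging shocks of (1.1) produce only shocks. For $\rho_1<\rho_2<\rho_3$, the Cauchy–Schwarz inequality gives instead $\tilde d(\rho_1,\rho_3)>\tilde d(\rho_1,\rho_2)+\tilde d(\rho_2,\rho_3)$. This is the classical fact that merging shocks of (1.2) emit a centered rarefaction, which makes $\partial_xv$ unbounded from above at a positive time. By (4.1), the same happens for (1.1) when $\gamma>3$. Thus the Oleinik estimate in (1.3) fails for the standard solutions to (1.2) for every $\gamma>1$, and for those to (1.1) for every $\gamma>3$.

Within its range, our result improves the earlier ones as follows.

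1. The condition $\inf w_o>\sup z_o$, which defines the invariant regions in [11], is replaced by a local one. Bounded variation is obtained rather than assumed.
2. Unlike in [2, 14], the oscillation is arbitrary.
3. The density bound of the type in [8] persists after shocks form.
4. Uniqueness and continuous dependence hold globally in time for large one-sided Lipschitz data, whereas the general large data theory in [5] is local in time.

## 4 Proofs

We use without further mention the invariance of (1.1) under Galilean transformations, under hyperbolic rescalings, and under the reflection $(x,v)\mapsto(-x,-v)$.

**Lemma 4.1.** *The function $d$ has the following properties.*

1. *$\sqrt\vartheta\,|h_1-h_2|\le d(\rho_1,\rho_2)\le|h_1-h_2|$, and $d/|h_1-h_2|\to1$ as $\rho_2/\rho_1\to1$.*
2. *$d$ increases strictly when the interval between its arguments is enlarged. Moreover, $d(\rho_1,\rho_3)<d(\rho_1,\rho_2)+d(\rho_2,\rho_3)$ unless $\rho_2\in\{\rho_1,\rho_3\}$.*
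3. *As a function of $\tau_1\ne\tau_2$, $d$ is homogeneous of degree $-\vartheta$, and*
$$(\partial_{\tau_1}+\partial_{\tau_2})\ln d\le-\frac{1+\vartheta}{\max\{\tau_1,\tau_2\}}.$$

**Proof.** With $y=\frac12|\ln(\rho_2/\rho_1)|$ we have

$$
d=|h_1-h_2|\,\omega(y),\qquad \omega(y)^2=\frac{\vartheta\tanh y}{\tanh(\vartheta y)},\qquad y\,(\ln\omega^2)'=\frac{2y}{\sinh2y}-\frac{2\vartheta y}{\sinh2\vartheta y}.\tag{4.1}
$$

Since $\vartheta<1$, the function $\omega$ decreases strictly from $1$ to $\sqrt\vartheta$. This proves item 1, and also the strict triangle inequality when $\rho_2$ lies between $\rho_1$ and $\rho_3$. The formula $d^2=\vartheta|h_1^2-h_2^2|\tanh y$ gives the monotonicity, and hence the remaining cases of item 2.

For $\tau_1<\tau_2$,

$$
d^2=2\vartheta^2\,\frac{\tau_2-\tau_1}{\tau_1+\tau_2}\int_{\tau_1}^{\tau_2}\tau^{-2\vartheta-1}\,d\tau .
$$

Under a common translation of $\tau_1$ and $\tau_2$, the logarithmic derivative of the fraction is at most $-1/\tau_2$. That of the integral is at most $-(2\vartheta+1)/\tau_2$. This proves item 3. $\square$

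Write $u_1\succeq u_2$ when $v_1-v_2\ge d(\rho_1,\rho_2)$. By Lemma 4.1 this is an order relation.

A jump from $u^-$ to $u^+$ with speed $s$ satisfies the Rankine–Hugoniot conditions if and only if $j=\rho^\pm(v^\pm-s)$ is the same on both sides and $j^2[\tau^2]=-2[P]$. In that case $[v]=j[\tau]$ and $|[v]|=d$. We call the jump a *shock* if $[v]<0$. Conversely, two distinct states with $[v]=-d$ are joined by a shock.

Since $dP=-(\rho c)^2\tau\,d\tau$, the number $j^2$ is the mean of $(\rho c)^2$ between the two states with respect to $\tau\,d\tau$. Hence $|j|=J(\rho^-,\rho^+)$, where $J$ is continuous and increasing in each argument, and $|j|$ lies strictly between $\rho^-c^-$ and $\rho^+c^+$. So every shock is a Lax shock of one of two types:

$$
\begin{aligned}
&\text{1-shock:}&&j>0,&&\rho^-<\rho^+,&&\lambda_1(u^+)<s<\lambda_1(u^-);\\
&\text{2-shock:}&&j<0,&&\rho^->\rho^+,&&\lambda_2(u^+)<s<\lambda_2(u^-).
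\end{aligned}\tag{4.2}
$$

If $u_l\succeq u_r$, Lemma 4.1 gives a unique state $u_*$ with

$$
\rho_*\ge\max\{\rho_l,\rho_r\},\qquad v_l-v_*=d(\rho_l,\rho_*),\qquad v_*-v_r=d(\rho_*,\rho_r).\tag{4.3}
$$

The Riemann problem is then solved by a 1-shock and a 2-shock, possibly of zero strength, and $u_l\succeq u_*\succeq u_r$.

**Lemma 4.2.** *At a shock, set $\nu=s[\eta]-[q]$ and $\tilde\nu=[\rho v^2+p]-s[\rho v]$. Then $\nu\ge0$ and*

$$
|\tilde\nu|\le4\vartheta^{-3/2}\,\big(\max\{h^-,h^+\}\big)^{1/\vartheta-1}\,\nu .
$$

**Proof.** Both quantities are Galilean invariant because $\rho$ and $v$ are conserved, so we may take $s=0$ and $v^\pm=j\tau^\pm$. Call $\tau_1<\tau_2$ the two values of $\tau$, and let

$$
\Phi(\sigma)=\int_{\tau_1}^\sigma\big((\rho c)^2-j^2\big)\,\tau\,d\tau .
$$

This is a concave function of $\sigma^2$ which vanishes at $\tau_1$ and $\tau_2$. We have $d\Pi'=-(\rho c)^2\tau^2d\tau$, $dp=-(\rho c)^2d\tau$ and $j[\tau]<0$. Integrating by parts,

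$$
\nu=|j|\int_{\tau_1}^{\tau_2}\Phi\,d\tau,\qquad |\tilde\nu|=\int_{\tau_1}^{\tau_2}\frac{\Phi}{\tau^2}\,d\tau\le|[\rho]|\max\Phi .
$$

By concavity, $\int\Phi\,d\tau\ge\frac1{2\tau_2}\int\Phi\,d(\tau^2)\ge\frac14(\tau_2-\tau_1)\max\Phi$. Thus $\nu\ge\frac14d\max\Phi$. We conclude using $d\ge\sqrt\vartheta\,|[h]|$ and $\rho=h^{1/\vartheta}$. $\square$

Let $u$ be an Oleinik solution with constant $K$, and set $k=K\sup\rho$. By (1.1) and (2.2),

$$
|\partial_tu|+|\partial_xu|\le C\,(2k-\partial_xv),\qquad \partial_x\lambda_1\le k,\qquad\partial_x\lambda_2\le k.\tag{4.4}
$$

In particular $u\in\mathbf{BV}_{\rm loc}$ in $(t,x)$. We use the chain rule and the slicing theorem for BV functions [1, Theorems 3.96 and 3.108] in the following form. If $\alpha,\beta\in\mathbf C^1(\Omega)$ and $f$ is the flux in (1.1), then

$$
\partial_t\alpha(u)+\partial_x\beta(u)=(\nabla\beta-\nabla\alpha\,Df)(u)\,\partial_x^du+\sum_{x\text{ jump of }u(t)}\big([\beta]-s[\alpha]\big)\,\delta_x\,dt.\tag{4.5}
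$$

Here $\partial_x^du$ is the integral in $t$ of the non atomic part of $\partial_xu(t)$. For a.e. $t$ the jumps satisfy the Rankine–Hugoniot conditions, so by (2.1) they are shocks. By Lemma 4.2, every Oleinik solution is therefore an entropy solution.

The next proof estimates the primitives of the difference of two solutions, in the spirit of [21]. Large shocks require a separate argument.

**Proposition 4.3.** *Two Oleinik solutions $u_1,u_2$ with the same datum coincide.*

**Proof.** In Steps 1 and 2, $u$ denotes either solution.

**Step 1: Oscillation in triangles.** Let $\Theta_\pm=v\pm\frac12\sqrt\vartheta\,h-2kx$. By (2.2), $-\partial_x\Theta_\pm\ge\frac12(2k-\partial_xv)$. So (4.4) gives $|\partial_t\Theta_\pm|\le-\hat\lambda\,\partial_x\Theta_\pm$ for a constant $\hat\lambda$, which we take larger than $1+\sup|\lambda_i|$ for both solutions. Hence

$$
\Theta_\pm(0,x+\hat\lambda t)\le\Theta_\pm(t,x)\le\Theta_\pm(0,x-\hat\lambda t).
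$$

For an interval $I$, let $\mathcal T(I)=\{(t,x):t\ge0,\ x\pm\hat\lambda t\in I\}$. We obtain

$$
\operatorname{diam}u\big(\mathcal T(I)\big)\le C\,\big(\operatorname{diam}u(0,I)+|I|\big).\tag{4.6}
$$

**Step 2: Structure near an initial jump.** Suppose that $u(0,\cdot)$ jumps at $x=0$ from $u_l$ to $u_r$. Then $u_l\succeq u_r$. Define $u_*$ by (4.3). We claim that every cluster value of $u$ at the origin lies in $\{u_l,u_*,u_r\}$.

By (4.6), $u$ tends to $u_l$ in the region $x<-\hat\lambda t$ and to $u_r$ in the region $x>\hat\lambda t$. By (2.1), each cluster value $\hat u$ then satisfies $u_l\succeq\hat u\succeq u_r$, and hence $\hat\rho\le\rho_*$. If $u_*\in\{u_l,u_r\}$, the claim follows from the strict triangle inequality.

Otherwise, let $s_1<s_2$ be the two shock speeds, and let $u(t_n,x_n)\to\hat u$ with $t_n>0$. By Helly's theorem, a subsequence of $u(t_nt,t_nx)$ converges in $\mathbf C^0([0,1];\mathbf L^1_{\rm loc})$ to a solution $U$ with Riemann datum $(u_l,u_r)$. It satisfies $U(t)\in\mathcal D(0)$, $u_l\succeq U\succeq u_r$ and $\rho\le\rho_*$. We show that $U$ is the two shock solution.

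Fix $\sigma<s_1$. Take a smooth non increasing function $\chi(v)$ with $\chi(v_l)=0$, $\chi>0$ for $v<v_l$, and $\chi=1$ for $v\le v_l-\varepsilon$. Wherever $v>v_l-\varepsilon$, the state $U$ is $O(\varepsilon)$-close to $u_l$. For small $\varepsilon$ we have, along $U$,

$$
\partial_t\chi(v)+\sigma\,\partial_x\chi(v)\le0 .
$$

Indeed, item 1 of Lemma 4.1 gives $|\partial_x^dh|\le-\partial_x^dv$. So the non atomic part of the left hand side is

$$
\chi'\,\big((\sigma-v)\,\partial_x^dv-c\,\partial_x^dh\big)\le(\sigma-\lambda_1)\,|\chi'\,\partial_x^dv|\le0,
$$

because $\sigma<\lambda_1(u_l)$. A shock contributes $(\sigma-s)[\chi]$, with $[\chi]\ge0$. If $[\chi]>0$, its left state is close to $u_l$, and

$$
s\ge v^--\tau^-J(\rho^-,\rho_*)=s_1+O(\varepsilon)>\sigma .
$$

It follows that $U=u_l$ for $x<\sigma t$, hence for $x<s_1t$. Symmetrically, $U=u_r$ for $x>s_2t$. By conservation of mass, the mean density between these two lines is $\rho_*$. Since $\rho\le\rho_*$, we get $\rho=\rho_*$ there, and the ordering gives $U=u_*$.

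Hence $u(t_n,x_n')\to u_*$ for suitable $x_n'\to0$. By (2.1), either $u_l\succeq\hat u\succeq u_*$ or $u_*\succeq\hat u\succeq u_r$. The strict triangle inequality proves the claim.

Given a small $\varepsilon>0$, all values of $u$ near the origin are thus $\varepsilon$-close to one of the distinct states among $u_l,u_*,u_r$. By (2.1), at each time the corresponding zones appear in this order. Their characteristic functions are smooth functions of $u$ that are locally constant on its range. Applying (4.5) to them shows that consecutive zones are separated by a Lipschitz curve issuing from the origin. Its speed is $O(\varepsilon)$-close to that of the corresponding shock in the Riemann solution.

**Step 3: An energy estimate.** Suppose that the data agree on an interval $I$. On $\mathcal T(I)$, define Lipschitz functions $\mu,\varphi$, vanishing at $t=0$, by

$$
\partial_x(\mu,\varphi)=u_1-u_2,\qquad \partial_t(\mu,\varphi)=f(u_2)-f(u_1).
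$$

Let $\bar v=\frac12(v_1+v_2)$, $A=\frac12(\rho_1+\rho_2)$ and $B=\int_0^1P'(\rho_2+\xi(\rho_1-\rho_2))\,d\xi$. Then

$$
\partial_t\mu+\bar v\,\partial_x\mu+A\,\partial_x\varphi=0,\qquad\partial_t\varphi+\bar v\,\partial_x\varphi+B\,\partial_x\mu=0 .
$$

Set $E=\mu^2/A+\varphi^2/B$ and $\mathcal Lg=\partial_tg+\partial_x(\bar vg)$. We obtain

$$
\partial_tE+\partial_x(\bar vE+2\mu\varphi)=\mu^2\,\mathcal L(1/A)+\varphi^2\,\mathcal L(1/B).
$$

Consider an open region where both solutions are $\varepsilon$-close to a state $u^\circ$. The functions $g=1/A$ and $g=1/B$ are symmetric in $(\rho_1,\rho_2)$ and homogeneous of degree $n=-1$ and $n=1-2\vartheta$, respectively. The mass equation gives

$$
\partial_t\rho_i+v^\circ\partial_x\rho_i=-\rho^\circ\partial_xv_i+O(\varepsilon)|\partial_xu_i| .
$$

Hence, by the chain rule,

$$
\mathcal Lg=(1-n)\,g(\rho^\circ,\rho^\circ)\,\partial_x\bar v+O(\varepsilon)\big(|\partial_xu_1|+|\partial_xu_2|\big).
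$$

Since $n<1$, (4.4) implies $\mathcal Lg\le C$ for small $\varepsilon$. If the region is $\alpha(t)<x<\beta(t)$, with $\alpha,\beta$ Lipschitz, then

$$
\frac d{dt}\int_\alpha^\beta E\,dx\le C\int_\alpha^\beta E\,dx+\big((\bar v-\dot\alpha)E+2\mu\varphi\big)\Big|_{\alpha+}-\big((\bar v-\dot\beta)E+2\mu\varphi\big)\Big|_{\beta-}.\tag{4.7}
$$

Note that $2|\mu\varphi|\le\sqrt{AB}\,E=(c^\circ+O(\varepsilon))E$. So the contribution of $\alpha$ is non positive if $\dot\alpha\ge\lambda_2(u^\circ)+C\varepsilon$, and that of $\beta$ is non positive if $\dot\beta\le\lambda_1(u^\circ)-C\varepsilon$.

These conditions hold on the sides of $\mathcal T(I)$. By (4.6) and Gronwall's lemma, $u_1=u_2$ on $\mathcal T(I)$ whenever $I$ is short and the datum has small oscillation on it.

**Step 4: Uniqueness near an initial jump.** We work for a short time in $\mathcal T(\left]-r,r\right[)$, with $r$ so small that Step 2 applies to both solutions. Suppose that the Riemann solution contains a 1-shock, with speed $s$. Let $y_-(t)\le y_+(t)$ be the minimum and the maximum of the corresponding curves of $u_1$ and $u_2$.

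On the left of $y_-$, both solutions are close to $u_l$, and $s<\lambda_1(u_l)$. By Step 3, $\mu=\varphi=0$ there. Between $y_-$ and $y_+$ we have $\partial_x(\mu,\varphi)=\pm(u_*-u_l)+O(\varepsilon)$, with a sign depending only on $t$. Therefore

$$
(\mu,\varphi)(t,y_+)=\zeta(t)\,\big(u_*-u_l+O(\varepsilon)\big)
$$

for a scalar $\zeta(t)$.

In the region where both solutions are close to $u_*$, the contribution of $\alpha=y_+$ to (4.7) is thus $\zeta^2(Q+O(\varepsilon))$, where

$$
Q=(v_*-s)\left(\frac{[\rho]^2}{\rho_*}+\frac{[v]^2}{P'(\rho_*)}\right)+2[\rho][v]=\frac{j\,[\rho]^2}{\rho_*^2}\left(1+\frac{j^2}{\rho_l^2c_*^2}-\frac{2\rho_*}{\rho_l}\right).
$$

Let $\xi=\rho_l/\rho_*<1$. Since $[P]\le c_*^2\ln(1/\xi)$,

$$
\frac{j^2}{\rho_l^2c_*^2}=\frac{2[P]}{c_*^2(1-\xi^2)}\le\frac{2\ln(1/\xi)}{1-\xi^2}\le\frac1\xi .
$$

The last bracket in $Q$ is therefore at most $1-1/\xi<0$. So the contribution of $y_+$ is non positive for small $\varepsilon$.

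A 2-shock is treated symmetrically. If a shock is absent, the corresponding boundary is a side of the triangle. Gronwall's lemma now gives $\mu=\varphi=0$ where both solutions are close to $u_*$. Then $\zeta=0$, so $y_-=y_+$, and $u_1=u_2$ near the origin.

**Step 5: Conclusion.** Fix $R>0$, and let $t_o$ be the largest time up to which $u_1=u_2$ in $\mathcal T([-R,R])$. Suppose that $t_o$ is below both the vertex and the final time. We restart from $t_o$.

Steps 3 and 4 give $u_1=u_2$ near each interior point of the section at time $t_o$. Near an endpoint, we apply Step 3 to a short open subinterval adjacent to it. By compactness the two solutions agree in the triangle beyond $t_o$, which is a contradiction. $\square$

We now construct periodic solutions by Glimm's scheme with fractional steps, as in [10].

**Proposition 4.4.** *Let $u_o\in\mathcal D(a_o,b_o)$ have period $L$ and mass $M$ per period. Assume that $\tau_o\le\tau^*$ and*

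$$
(1+\vartheta)\,a_o>(1-\vartheta)\,b_o\,\tau^*.\tag{4.8}
$$

*Set $a(t)=a_o/(1+b_ot)$ and $b(t)=b_o/(1+b_ot)$. Then there is an $L$-periodic solution with datum $u_o$ on an interval $[0,T_1]$, such that*

$$
u(t)\in\mathcal D\big(a(t),b(t)\big),\qquad\tau(t,x)\le\tau^*+(a_o+b_o\tau^*)\,t.\tag{4.9}
$$

*For fixed $L$ and $M$, the time $T_1>0$ is uniform when $(a_o,b_o,\tau^*)$ varies in a compact set on which (4.8) holds.*

**Proof.**

**Step 1: Reduction to monotone profiles.** Let $X_o(m)$ be the inverse of $x\mapsto\int_0^x\rho_o$, and regard the datum as a function of $m$. We solve

$$
\partial_t\tau-\partial_mV=a+b\tau,\qquad\partial_t(\tau V)+\partial_m\left(P-\tfrac12V^2\right)=aV,\tag{4.10}
$$

with data $\tau_o$ and $V_o=v_o-a_om-b_oX_o$. Call a profile $(\tau,V)$ *ordered* if $V(m)-V(m')\ge d(\rho(m),\rho(m'))$ whenever $m<m'$. The initial profile is ordered precisely because $u_o\in\mathcal D(a_o,b_o)$.

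Suppose that (4.10) has a locally bounded solution, Lipschitz in time with values in $\mathbf L^1_{\rm loc}$, with $\tau$ bounded away from zero. Suppose also that it is ordered at all times, and that

$$
\tau(t,m+M)=\tau(t,m),\qquad V(t,m+M)=V(t,m)-a(t)M-b(t)L.\tag{4.11}
$$

The first equation in (4.10) says that the form $\big(\tau\,dm+(V+am)\,dt\big)/(1+b_ot)$ is closed. So there is a locally Lipschitz function $X$ with

$$
X(0,\cdot)=X_o,\qquad\partial_mX=\tau,\qquad\partial_tX=V+G,\qquad G=am+bX .
$$

Set $v=V+G$. Since $\dot a=-ab$ and $\dot b=-b^2$, we have $\partial_tG=bV$ and $\partial_mG=a+b\tau$. Hence $\partial_t\tau=\partial_mv$ and

$$
\partial_t(\tau v)+\partial_m\left(P-\tfrac12v^2\right)=aV+\tau\,\partial_tG-V\,\partial_mG=0 .
$$

As in [23], the locally bi-Lipschitz change of variable $x=X(t,m)$ turns the closed forms $dm$ and $\tau v\,dm-(P-\frac12v^2)\,dt$ into $\rho\,dx-\rho v\,dt$ and $v\,dx-(\frac12v^2+P)\,dt$. Thus $u$ solves (1.1).

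The length $\ell=X(t,m+M)-X(t,m)$ satisfies $\dot\ell=b(\ell-L)$, so $\ell\equiv L$ and $u$ is $L$-periodic. Finally, the ordering means that $u(t)\in\mathcal D(a(t),b(t))$.

**Step 2: The source preserves the order.** In the variables $(\tau,V)$, the flow of the source in (4.10) is

$$
\dot\tau=a+b\tau,\qquad\dot V=-bV.\tag{4.12}
$$

Along it, $a+b\tau$ is constant. In particular, the upper bound for $\tau$ in (4.9) solves (4.12). Take $T_1$ so small that (4.8) still holds when $\tau^*$ is replaced by this bound. For two states obeying the bound and evolving by (4.12), Lemma 4.1 gives

$$
\frac d{dt}\ln d\le-\frac{(1+\vartheta)\,a}{\max\{\tau_1,\tau_2\}}-\vartheta b\le-b .
$$

Since $V_1-V_2$ decays exactly at the rate $b$, the inequality $V_1-V_2\ge d$ is preserved.

**Step 3: The scheme.** Let $\Delta=a_oM+b_oL$ and $H=(2M/L)^\vartheta+\Delta/\sqrt\vartheta$. Let $\Lambda$ be the value of $\rho c$ at $h=H$. Set $\Delta m=M/N$, $\Delta t=\Delta m/(2\Lambda)$ and $t_n=n\Delta t$.

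Sample the initial profile to make it constant on the cells $[i\Delta m,(i+1)\Delta m[$. To pass from $t_n$ to $t_{n+1}$, perform three operations.

1. Solve the Riemann problems for the homogeneous part of (4.10) for a time $\Delta t$. This part is the Lagrangian form of (1.1). So ordered data are solved by (4.3), with $V$ in place of $v$ and shock speeds $-j$.
2. Assign to each cell the value at $(i+\xi_n)\Delta m$, where the $\xi_n$ are independent and uniformly distributed in $[0,1]$.
3. Apply the flow (4.12) from $t_n$ to $t_{n+1}$.

By transitivity and Step 2, each operation preserves the order. The first two do not increase $\sup\tau$. So (4.11) and the bound on $\tau$ in (4.9) hold at the times $t_n$.

We must check that neighboring Riemann fans do not meet. Suppose that $\int_0^M\tau(t_n)\,dm\ge L/2$, so that some cell has $\rho\le2M/L$. The chain of cell values, with the middle states (4.3) inserted, is ordered. Along it, $V$ drops by at most $\Delta$ per period. Hence the variation of $h$ per period is at most $\Delta/\sqrt\vartheta$, and $h\le H$. Thus $|j|\le\Lambda$, and the step is well defined.

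The variation of $\tau$ per period is then bounded too. So each step decreases $\int_0^M\tau\,dm$ by at most $C\Delta t$. This integral is initially $L+O(\Delta m)$. By induction it stays above $L/2$ on $[0,T_1]$ for all large $N$, provided $CT_1\le L/4$. The constants have the asserted uniformity.

**Step 4: Convergence.** The approximations are locally bounded and have locally bounded variation in $m$, uniformly in $N$. Their $\mathbf L^1_{\rm loc}$ distance at times $t,t'$ is $O(|t-t'|+\Delta t)$.

Test (4.10) against a smooth compactly supported function. Up to $O(\Delta t)$, the residual is the sum of the $O(1/\Delta t)$ sampling errors. Each of them is $O(\Delta t)$, and has conditional mean $O(\Delta t^2)$ given the previous samples. As in [13], the residual therefore tends to zero in mean square.

Along a subsequence it tends to zero almost surely, for a countable dense set of test functions. Fix such a sample sequence. Helly's theorem gives a limit with all the properties required in Step 1. $\square$

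**Corollary 4.5.** *Let $K>0$ and let $u_o\in\mathcal D(K)$ be periodic. Then there is a unique global Oleinik solution with datum $u_o$. It is periodic, and*

$$
u(t)\in\mathcal D(K),\qquad\tau(t,x)\le\sup\tau_o+Kt.\tag{4.13}
$$

*Moreover, if $\tau\le\tau^*$ on $[0,T]\times\mathbb R$, then*

$$
u(t)\in\mathcal D\left(\frac{4\tau^*}{(\gamma+1)\,t}\right)\qquad\text{for }0<t\le T.\tag{4.14}
$$

**Proof.** Iterating Proposition 4.4 with $a_o=K$ and $b_o=0$ gives existence and (4.13). Uniqueness is Proposition 4.3.

To prove (4.14), take $\kappa>\frac{1-\vartheta}{1+\vartheta}\tau^*$ and $\sigma=\kappa/K$. At $t=0$,

$$
u(t)\in\mathcal D\left(\frac\kappa{t+\sigma},\frac1{t+\sigma}\right).
$$

Proposition 4.4 propagates this property in time steps of uniform length, because by Proposition 4.3 the solution it provides is $u$. So the property holds on $[0,T]$.

Since $1\le\tau^*\rho$, it implies $u(t)\in\mathcal D((\kappa+\tau^*)/t)$. Let $\kappa$ decrease to its lower bound, and recall that $2/(1+\vartheta)=4/(\gamma+1)$. $\square$

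To reach rough data we need lower and upper bounds that do not depend on $K$. The lower bound comes from a two point functional similar to the one in [3].

**Lemma 4.6.** *A periodic Oleinik solution satisfies $w\ge\inf w_o$ and $z\le\sup z_o$. If its datum satisfies* **(NV)**, *then $2h\ge\delta$ for $t\le T_o$.*

**Proof.** Let $F,G\ge0$ be smooth, with $F$ non increasing and $G$ non decreasing. We claim that

$$
\partial_tF(w)+\partial_x\big(\lambda_2F(w)\big)\le kF(w),\qquad\partial_tG(z)+\partial_x\big(\lambda_1G(z)\big)\le kG(z).\tag{4.15}
$$

By symmetry it suffices to prove the first inequality. Its non atomic part is $F(w)\,\partial_x^d\lambda_2\le kF(w)$. A shock contributes $[(\lambda_2-s)F(w)]$. For a 2-shock this is non positive by (4.2). For a 1-shock, $\lambda_2-s$ is positive on both sides, and Lemma 4.1 gives

$$
[\lambda_2]=-d+\vartheta[h]\le0,\qquad [w]=-d+[h]\ge0 .
$$

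So the contribution is again non positive, and (4.15) holds. Integrating it over a period gives the bounds on $w$ and $z$.

Now fix $\xi\in\mathbb Q$. Choose $F$ positive exactly on $\{w<\xi+\delta\}$, and $G$ positive exactly on $\{z>\xi\}$. Let $\chi$ be smooth and non decreasing, positive exactly on $\left]0,+\infty\right[$, and constant on $[1,+\infty[$. Define

$$
\psi(t,r)=\chi(r/\varepsilon)\,\chi\big(\delta(T_o-t)-r\big),
$$

$$
I(t)=\int_0^L\!\!\int_{\mathbb R}F\big(w(t,x)\big)\,G\big(z(t,y)\big)\,\psi(t,y-x)\,dy\,dx,
$$

where $L$ is the period. Mollify the two inequalities (4.15), apply the product rule, and pass to the limit. This gives

$$
\dot I\le2kI+\iint FG\,\Big(\partial_t\psi+\big(\lambda_1(t,y)-\lambda_2(t,x)\big)\,\partial_r\psi\Big)\,dy\,dx .
$$

The terms in which the second factor of $\psi$ is differentiated are non positive. Indeed, where $FG>0$,

$$
\lambda_2(x)-\lambda_1(y)\le w(x)-z(y)<\delta .
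$$

The derivative of the first factor is supported where $0\le y-x\le\varepsilon$. There $\lambda_1(y)-\lambda_2(x)\le k\varepsilon-2\inf c$, which is negative for small $\varepsilon$.

Thus $\dot I\le2kI$. By **(NV)**, $I(0)=0$, so $I\equiv0$. Since $\xi$ is arbitrary, $w(t,x)-z(t,y)\ge\delta$ for a.e. $x,y$ with $0<y-x<\delta(T_o-t)$. Letting $y\to x$ completes the proof for $t<T_o$. The case $t=T_o$ follows by continuity in time. $\square$

The invariant regions in Lemma 4.6 are unbounded, so the upper bound needs a different argument. We test the momentum balance with the mass coordinate, a standard device for (1.2), compare [22]. Lemma 4.2 controls the failure of momentum conservation.

**Lemma 4.7.** *Let $u$ be a periodic Oleinik solution with $|u_o|\le R$, and with $\tau\le\tau^*$ on $[0,T]\times\mathbb R$. Then $|u|\le C$ there, where $C$ depends only on $\gamma$, $R$ and $\tau^*$.*

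**Proof.** All constants below depend only on $\gamma,R,\tau^*$. Let $\Lambda=1+\sup_{[0,T]\times\mathbb R}h$, which is finite. By Lemma 4.6,

$$
|v|\le h+C\le C\Lambda.\tag{4.16}
$$

We estimate $h$ at a positive time, which by rescaling we take equal to $1$.

**Step 1: Mass and dissipation.** Let $Q=\left]0,1\right[\times\left]-2\Lambda,2\Lambda\right[$. Define $m$ by $\partial_xm=\rho$, $\partial_tm=-\rho v$ and $m(0,0)=0$. Since $|\partial_tm|\le C\Lambda\,\partial_xm$, the value $m(t,x)$ lies between $m(0,x-C\Lambda t)$ and $m(0,x+C\Lambda t)$. Hence, for $t\le1$,

$$
|m|\le C\Lambda\ \text{ on }Q,\qquad\int_{-2\Lambda}^{2\Lambda}\rho(t,x)\,dx\le C\Lambda .
$$

We have $\rho\Pi'=\Pi+P-P(1)$, and $\Pi(\rho)\ge P(\rho/2)-P(1)$ for $\rho\ge2$. Thus $|q|\le C\Lambda\eta$. Integrate the entropy balance over a trapezoid containing $Q$ whose sides move inward with speed $C\Lambda$. This bounds the total entropy dissipation in $Q$ by $C\Lambda$.

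By (4.5) and Lemma 4.2, the measure $\partial_t(\rho v)+\partial_x(\rho v^2+p)$ therefore has total variation at most $C\Lambda^{1/\vartheta}$ in $Q$.

**Step 2: An integral bound.** Let $\chi(x)\in[0,1]$ be a cutoff equal to $1$ for $|x|\le\Lambda$, supported in $|x|<2\Lambda$, with $|\chi'|\le2/\Lambda$. Test the momentum balance with $m\chi$, using

$$
\rho v\,\partial_t(m\chi)+(\rho v^2+p)\,\partial_x(m\chi)=\chi\,\rho\,p+m\,\chi'\,(\rho v^2+p).
$$

The integral of the last term and the boundary terms at $t=0,1$ are at most $C\Lambda^3$. The source contributes at most $C\Lambda^{1+1/\vartheta}$.

Set $n=2+1/\vartheta$, so that $p$ is a multiple of $h^n$, and set $\beta=\max\{2,1/\vartheta\}/n<1$. We have proved that $\iint_Q\chi\rho h^n\le C\Lambda^{1+\beta n}$. By (4.16) and Hölder's inequality,

$$
\int_{-\Lambda}^\Lambda|m(1,x)-m(0,x)|\,dx\le\iint_Q\chi\,\rho\,|v|\le C\Lambda^{1+\beta}.
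$$

**Step 3: The pointwise bound.** The function $m(1,\cdot)-m(0,\cdot)$ has derivative at least $-R$. Let $D_o\le C\Lambda$ be its modulus at $x=0$. Its modulus then exceeds $D_o/2$ on a subinterval of $[-\Lambda,\Lambda]$ of length $D_o/C$. Step 2 gives $D_o^2\le C\Lambda^{1+\beta}$. The origin was arbitrary, so

$$
|m(1,x)-m(0,x)|\le D:=C\Lambda^{(1+\beta)/2}\qquad\text{for all }x .
$$

At time $1$, each interval of length $D$ thus has mass at most $(R+2)D$. In particular, it contains a point where $\rho\le R+2$, and there $|v|\le C$ by (4.16).

Given $x$, choose such points $x_-<x<x_+$ within distance $D$ of $x$. Apply (4.14) on $[x_-,x]$ and on $[x,x_+]$:

$$
d\big(\rho(x_-),\rho(x)\big)+d\big(\rho(x),\rho(x_+)\big)\le v(x_-)-v(x_+)+CD\le C+CD .
$$

By Lemma 4.1, $h(1,x)\le C\Lambda^{(1+\beta)/2}$. The point and the time were arbitrary, so $\Lambda\le C\Lambda^{(1+\beta)/2}$. Since $\beta<1$, this bounds $\Lambda$. $\square$

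**Proof of Theorem 2.2.** Keep $u_o$ on $[-n,n[$. On $[n,2n[$, interpolate $(h,v)$ linearly from its left limit at $n$ to its value at $-n$. Extend the result with period $3n$.

By Lemma 4.1, these data belong to $\mathcal D(K+C/n)$. They are uniformly bounded, and their specific volume is at most $\sup\tau_o$. By Corollary 4.5 and Lemma 4.7, the corresponding solutions satisfy (4.13) with $K+C/n$, and are uniformly bounded on each strip $[0,T]\times\mathbb R$.

By (4.4) and Helly's theorem, a subsequence converges in $\mathbf C^0([0,T];\mathbf L^1_{\rm loc})$ for every $T$. The limit is an Oleinik solution satisfying item 2. Item 1 follows from Proposition 4.3, (4.2) and Lemma 4.2. The bounds just used are uniform along the sequence in item 3, so that item follows from compactness and uniqueness. $\square$

**Proof of Theorem 2.1.** Condition **(NV)** is preserved when $w_o$ and $z_o$ are mollified with the same kernel. In particular, it implies $w_o-z_o\ge\delta$ a.e.

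Let $H=\max\{\|w_o\|_{\mathbf L^\infty},\|z_o\|_{\mathbf L^\infty}\}$. Keep $(w_o,z_o)$ on $[-n,n]$, set it equal to $(H,-H)$ on $\left]n,n+\delta T_o\right[$, and extend periodically. This also preserves **(NV)**. After mollification we obtain smooth periodic data $u_o^n$ that are uniformly bounded, satisfy **(NV)** with the same constants, and converge to $u_o$ in $\mathbf L^1_{\rm loc}$.

Let $u^n$ be the solutions given by Corollary 4.5. For $t\le T_o$, Lemma 4.6 gives $\tau^n\le\bar\tau$, and then (4.14) gives $u^n(t)\in\mathcal D(K(t))$. For $t\ge T_o$ we apply (4.13) from time $T_o$. Hence the $u^n$ satisfy items 1 and 2. By Lemma 4.7 they also satisfy item 3.

A subsequence converges in $\mathbf C^0([\varepsilon,T];\mathbf L^1_{\rm loc})$ for all $0<\varepsilon<T$. The limit $u$ satisfies (1.1), the entropy inequality and items 1–3. Since the fluxes are bounded, $u(t)\rightharpoonup u_o$ as $t\to0$.

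For any smooth compactly supported $\chi\ge0$, the entropy inequality for $u^n$ gives in the limit

$$
\int\eta\big(u(t)\big)\,\chi\,dx\le\int\eta(u_o)\,\chi\,dx+C_\chi\,t\qquad(t\le1).
$$

The entropy $\eta$ is uniformly convex on compact convex subsets of $\Omega$. Hence $u(t)\to u_o$ strongly in $\mathbf L^1_{\rm loc}$. $\square$

**Proof of Theorem 2.5.** In the previous proof we now only mollify the datum, so that each $u^n$ has period $L$. We drop the index $n$ and bound $\tau$ uniformly in $n$ and $t$. Let $K=K(T_o)$ and $t\ge T_o$.

Fix $\sigma\ge\bar\tau$. Take a smooth convex function $\Theta(\tau)$ that vanishes for $\tau\le\sigma$ and has $\Theta'=1$ for $\tau\ge2\sigma$. Let $\widehat{\Theta'}$ equal $\Theta'(\tau)$ at continuity points and $[\Theta]/[\tau]$ at jumps. A shock contributes $j[\Theta]=\widehat{\Theta'}\,[v]$ to the balance of $\rho\,\Theta(\tau)$. So (4.5) and (2.2) give, with integrals over one period,

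$$
\frac d{dt}\int\rho\,\Theta(\tau)\,dx=\int\widehat{\Theta'}\,\partial_xv\le\frac{KL}\sigma-\sqrt\vartheta\int\widehat{\Theta'}\,|\partial_xh| .
$$

By conservation of mass, $\inf\tau(t,\cdot)\le\bar\tau\le\sigma$. Moreover, $\widehat{\Theta'}\ge1/3$ wherever one of the one-sided limits of $\tau$ is at least $3\sigma$. Hence, whenever $\sup\tau(t,\cdot)>4\sigma$,

$$
\sqrt\vartheta\int\widehat{\Theta'}\,|\partial_xh|\ge2\kappa\,\sigma^{-\vartheta},\qquad\kappa=\frac{\sqrt\vartheta}6\left(3^{-\vartheta}-4^{-\vartheta}\right).
$$

Since $\vartheta<1$, we can choose $\sigma$ so large that $KL/\sigma\le\kappa\sigma^{-\vartheta}$. The integral $\int\rho\,\Theta\,dx$ lies in $[0,L]$, and it decreases at least at the rate $\kappa\sigma^{-\vartheta}$ while $\sup\tau>4\sigma$. So every time interval longer than $L\sigma^\vartheta/\kappa$ contains a time at which $\sup\tau\le4\sigma$. By (4.13),

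$$
\tau\le\tau^*:=4\sigma+KL\sigma^\vartheta/\kappa\qquad\text{for all }t\ge0 .
$$

Lemma 4.7 now bounds $u$ uniformly in time, and (4.14) gives $u(t)\in\mathcal D(C/t)$ for all $t>0$. These bounds pass to the limit in $n$. Integrating (2.2) over a period shows that the variation of $u(t)$ per period is at most $C/t$. Since the mean of $u$ is conserved, the proof is complete. $\square$

## References

[1] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[2] S. Bianchini, R. M. Colombo, F. Monti, $2\times2$ systems of conservation laws with $L^\infty$ data, *J. Differential Equations* 249 (2010).

[3] J.-M. Bony, Solutions globales bornées pour les modèles discrets de l'équation de Boltzmann en dimension 1 d'espace, *Journées Équations aux Dérivées Partielles* (1987).

[4] A. Bressan, G. Chen, Q. Zhang, S. Zhu, No BV bounds for approximate solutions to p-system with general pressure laws, *J. Hyperbolic Differ. Equ.* 12 (2015).

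[5] A. Bressan, R. M. Colombo, Unique solutions of $2\times2$ conservation laws with large data, *Indiana Univ. Math. J.* 44 (1995).

[6] A. Bressan, R. M. Colombo, Decay of positive waves in nonlinear systems of conservation laws, *Ann. Scuola Norm. Sup. Pisa* 26 (1998).

[7] A. Bressan, P. Goatin, Stability of $L^\infty$ solutions of Temple class systems, *Differential Integral Equations* 13 (2000).

[8] G. Chen, Optimal time-dependent lower bound on density for classical solutions of 1-D compressible Euler equations, *Indiana Univ. Math. J.* 66 (2017).

[9] R. M. Colombo, G. Guerra, Conservation laws with coinciding smooth solutions but different conserved variables, arXiv:1801.06225.

[10] C. M. Dafermos, L. Hsiao, Hyperbolic systems of balance laws with inhomogeneity and dissipation, *Indiana Univ. Math. J.* 31 (1982).

[11] R. J. DiPerna, Global solutions to a class of nonlinear hyperbolic systems of equations, *Comm. Pure Appl. Math.* 26 (1973).

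[12] V. Elling, Relative entropy and compressible potential flow, arXiv:1411.2063.

[13] J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, *Comm. Pure Appl. Math.* 18 (1965).

[14] J. Glimm, P. D. Lax, *Decay of solutions of systems of nonlinear hyperbolic conservation laws*, Mem. Amer. Math. Soc. 101 (1970).

[15] B. Haspot, A. Jana, Oleinik estimate for a class of Temple systems via vanishing viscosity limit, arXiv:2611.34833.

[16] J. L. Johnson, J. A. Smoller, Global solutions for an extended class of hyperbolic systems of conservation laws, *Arch. Rational Mech. Anal.* 32 (1969).

[17] Y.-G. Lu, C. Klingenberg, X. Tao, Global existence of entropy solutions for Euler equations of compressible fluid flow, *Math. Ann.* (2024), doi:10.1007/s00208-024-02922-9.

[18] T. Nishida, Global solution for an initial boundary value problem of a quasilinear hyperbolic system, *Proc. Japan Acad.* 44 (1968).

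[19] T. Nishida, J. A. Smoller, Solutions in the large for some nonlinear hyperbolic conservation laws, *Comm. Pure Appl. Math.* 26 (1973).

[20] O. A. Oleinik, Discontinuous solutions of non-linear differential equations, *Uspekhi Mat. Nauk* 12, no. 3 (1957).

[21] O. A. Oleinik, On the uniqueness of the generalized solution of the Cauchy problem for a non-linear system of equations occurring in mechanics, *Uspekhi Mat. Nauk* 12, no. 6 (1957).

[22] D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 35 (2018).

[23] D. H. Wagner, Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions, *J. Differential Equations* 68 (1987).

[24] T. Zhang, Y.-F. Guo, A class of initial value problems for systems of aerodynamic equations, *Acta Math. Sinica* 15 (1965).
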